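\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\noindent\emph{Proof of Claim.}}{\hfill$\lrcorner$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\textup{\textsf{e}}}
\newcommand{\cG}{\mathcal{G}}

\title{Erd\H{o}s--Rothschild colourings come from codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Rothschild asked for the largest number of $s$-edge-colourings without a monochromatic triangle that an $n$-vertex graph can have. Its exponential growth rate was known only for $s\le 7$. We determine the number up to a constant factor for $s=8$, for $13\le s\le 16$ and for $21\le s\le 24$, and we describe the extremal graphs. The optimal colourings come from the Hamming, Nordstrom--Robinson and Golay codes. This answers a problem of Pikhurko and Staden in the negative. When $K_k$ is forbidden and $s\ge 20k$, we show that the growth rate is always attained by a code, and we compute it up to an error exponentially small in $s$.
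\end{abstract}

\section{Introduction}

For a graph $G$, let $F(G,s,k)$ be the number of colourings of $E(G)$ with $s$ colours that have no monochromatic $K_k$, and let
\[F(n,s,k)=\max\{F(G,s,k)\mid G\text{ is an $n$-vertex graph}\}.\]
A graph attaining the maximum is \emph{extremal}. Write $T_r(n)$ for the $r$-partite Tur\'an graph. Since $T_{k-1}(n)$ has no $K_k$, all of its colourings are counted. In 1974 Erd\H{o}s and Rothschild~\cite{E74} conjectured that it is extremal when $s=2$ and $k=3$. Yuster~\cite{Y96} proved this, and his result was extended as follows.

\begin{theorem}[Alon, Balogh, Keevash and Sudakov~\cite{ABKS}]
If $k\ge3$, $s\in\{2,3\}$ and $n$ is large, then $T_{k-1}(n)$ is the unique extremal graph.
\end{theorem}

The same authors showed that this fails for every $s\ge4$, and that the limit
\[Q(s,k)=\lim_{n\to\infty}\frac{2\log F(n,s,k)}{n^2}\]
exists. (All logarithms are natural.) For triangles, the problem has since been solved for $s=4$~\cite{ABKS,PY}, for $s=6$ and asymptotically for $s=5$~\cite{Botler}, and for $s=7$~\cite{PS}. The case $s=k=4$ is also known~\cite{ABKS,PY}. See~\cite{GPPS,PS} for further history and variants.

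The known solutions for triangles are related to Hadamard matrices. Pikhurko and Staden~\cite[Section 1.2]{PS} asked whether this persists. For $a\ge2$ and large $n$, is $T_{4a}(n)$ the unique extremal graph when $s=4a-1$? Is one of $T_{4a-4}(n)$ and $T_{4a}(n)$ extremal when $4a-4\le s\le 4a-2$? We treat nine new values of $s$, and the answer is negative for each of them.

\begin{theorem}\label{thm:triangle}
Let $k=3$, and let $s$, $N_s$ and $\Pi_s$ be as in Table~\ref{tab:main}. Then
\[F(n,s,3)=\Theta\bigl(\Pi_s^{\,n^2/(2N_s)}\bigr).\]
For large $n$, every extremal graph is complete $N_s$-partite with parts of size $n/N_s+O(1)$. If moreover $N_s$ divides $n$, then $T_{N_s}(n)$ is the unique extremal graph.
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{r|r|l|l}
s&N_s&\Pi_s&\text{code}\\\hline
8&16&4^{14}\,8^1&\text{Hamming}\\\hline
13&128&4^{10}\,5^{36}\,6^{28}\,7^{8}\,8^{21}\,9^{20}\,10^{4}&\text{Nordstrom--}\\
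14&128&5^{28}\,6^{42}\,7^{8}\,8^{7}\,9^{28}\,10^{14}&\text{Robinson}\\
15&128&6^{70}\,8^{15}\,10^{42}&\\
16&256&6^{112}\,8^{30}\,10^{112}\,16^1&\\\hline
21&2048&6^{56}\,7^{240}\,8^{210}\,10^{336}\,11^{672}\,12^{280}\,14^{120}\,15^{112}\,16^{21}&\text{Golay}\\
22&2048&7^{176}\,8^{330}\,11^{672}\,12^{616}\,15^{176}\,16^{77}&\\
23&2048&8^{506}\,12^{1288}\,16^{253}&\\
24&4096&8^{759}\,12^{2576}\,16^{759}\,24^1&
\end{array}
\]
\caption{The exponent of $d$ in $\Pi_s$ is the number of codewords at distance $d$ from a given one.}\label{tab:main}
\end{table}

Codes also govern the problem for every clique, once there are enough colours. Throughout the paper we put $r=k-1$ and $w(m)=\log\max\{m,1\}$, and we write $d(x,y)$ for Hamming distance. Let $Q^\circ$ be the expectation of $w(Y)$, where $Y$ is binomial with parameters $s$ and $1-1/r$.

\begin{theorem}\label{thm:many}
Let $k\ge3$, $s\ge20k$ and $\ell=\lfloor 2s/5\rfloor$. Then
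\[Q(s,k)=\max_\mu\sum_{x,y\in[r]^s}\mu(x)\mu(y)\,w(d(x,y)),\]
where $\mu$ ranges over the probability distributions on $[r]^s$, and
\[Q^\circ\le Q(s,k)\le Q^\circ+\frac{5}{s\,r^{\ell}}.\]
For large $n$, every complete multipartite extremal graph has at least $r^\ell/2$ parts.
\end{theorem}

This sharpens the estimate $Q(s,k)=\log(s(1-1/r))+o(1)$ as $s\to\infty$, proved in~\cite{ABKS}. It also answers the questions of Pikhurko and Staden negatively for all $s\ge60$. We do not solve the resulting coding problem in general.

\subsection{Preliminary definitions}

A \emph{pattern} $\cG$ consists of a finite set $V$, a positive probability distribution $\mu$ on $V$, and $K_{r+1}$-free graphs $G_1,\dots,G_s$ on $V$. Let $m(x,y)$ be the number of these graphs that contain $xy$, so that $m(x,x)=0$. Set
\[q(\cG)=\E\,w(m(x,y)).\]
Here and below, random vertices are chosen independently according to $\mu$. A pattern is \emph{reduced} if $m(x,y)\ge2$ whenever $x\ne y$, and \emph{optimal} if $q(\cG)=Q(s,k)$.

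Every distribution on $[r]^s$ gives a pattern on its support, in which $G_c$ joins the words that differ in coordinate $c$. In this pattern $m=d$. The uniform distribution has $q=Q^\circ$.

\begin{theorem}[Pikhurko, Staden and Yilma~\cite{PSY}]\label{thm:PSY}
The maximum of $q$ over all patterns is $Q(s,k)$, and a reduced pattern attains it. If $n$ is large and a complete $N$-partite graph is extremal, then some optimal pattern has at most $N$ vertices.
\end{theorem}

Consider a complete multipartite graph with parts indexed by $V$. A colouring \emph{follows} $\cG$ if every edge between parts $x$ and $y$ has a colour $c$ with $xy\in G_c$. Such a colouring has no monochromatic $K_k$.

The pair $(s,k)$ has the \emph{strong extension property} if the following holds for every reduced optimal pattern. Suppose that a new vertex $v$ is added to the graphs $G_c$, keeping them $K_k$-free, and that $\sum_{x\in V}\mu(x)w(m(v,x))=Q(s,k)$. Then some $y\in V$ has the same neighbours as $v$ in every $G_c$.

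\begin{theorem}[Pikhurko and Staden~\cite{PS}]\label{thm:PS}
Suppose that $(s,k)$ has the strong extension property. For large $n$, every extremal graph is complete multipartite, and its part sizes are $(\mu(x)+o(1))n$, $x\in V$, for some reduced optimal pattern. All but a $o(1)$ proportion of its colourings without a monochromatic $K_k$ follow some reduced optimal pattern on $V$.
\end{theorem}

\subsection{Proof Outline}

Our strategy comes from the proof by Morrison, Nir, Norin, Rz\k{a}\.zewski and Wesolek~\cite{MNNRW} that every graph is eventually Tur\'an-good. They first show that an extremal graph is dense. They then make it complete multipartite, using a sharp form of stability to pay for the deleted edges with the added ones. We apply this exchange to the graphs of a pattern.

For a $K_{r+1}$-free graph $G$ on $(V,\mu)$, give the pair $xy$ weight $\mu(x)\mu(y)$. Let $\e(G)$ be the total weight of the edges, and let
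\[t(G)=\tfrac12(1-1/r)-\e(G).\]
Two random vertices are non-adjacent with probability $1/r+2t(G)$, and $t(G)\ge0$ by the Motzkin--Straus theorem~\cite{MS}. A \emph{maximum cut} is a partition $V_1,\dots,V_r$ minimizing the weight $D(G)$ of the edges inside the parts. If $M$ is the weight of the non-edges between its parts, then
\begin{equation}\label{e:cut}
M+\tfrac12\sum_{i}\bigl(\mu(V_i)-1/r\bigr)^2=t(G)+D(G).
\end{equation}
We use two stability theorems in their weighted forms, which follow from the usual forms by taking large blow-ups.

\begin{theorem}[F\"uredi~\cite{F15}]\label{thm:F}
If $G$ is $K_{r+1}$-free, then $D(G)\le t(G)$.
\end{theorem}

\begin{theorem}[Erd\H{o}s, Gy\H{o}ri and Simonovits~\cite{EGS}, see also~\cite{KRS}]\label{thm:EGS}
Let $r=2$, and let $G$ be triangle-free with $\e(G)>1/5$. Then the $5$-cycle has non-negative vertex weights with sum $1$ for which $\e(C_5)\ge \e(G)$ and $D(C_5)\ge D(G)$.
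\end{theorem}

In a reduced pattern, adding a colour to a pair increases $w(m)$ by at least
\[g=\log\frac{s}{s-1}>\frac1s,\]
while removing one may cost $\log2$. So, unlike in~\cite{MNNRW}, the two prices differ by a factor of order $s$. As $D$ is at most of order $M^{3/2}$, the exchange still pays once $t(G_c)$ is small enough. The main step is to prove this for every colour, which we do in Section~\ref{sec:lemmas}. Theorem~\ref{thm:many} follows in Section~\ref{sec:many}. In Section~\ref{sec:triangle} we combine the exchange with Delsarte's linear programming method to prove Theorem~\ref{thm:triangle}.

\section{Density Lemmas}\label{sec:lemmas}

Our main aim here is Lemma~\ref{l:main}, an upper bound on $q(\cG)$ which penalizes any colour with few edges. We start with a consequence of the Moon--Moser inequalities~\cite{MM}, including the argument for completeness.

\begin{lemma}\label{l:partition}
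If $G$ is a $K_{r+1}$-free graph on $(V,\mu)$, then $V$ has a partition $\mathcal P$ into independent sets with $r\sum_{A\in\mathcal P}\mu(A)^2\ge1-4r(r-1)t(G)$.
\end{lemma}

\begin{proof}
Put $t=t(G)$ and $\rho=1/r+2t$. We may assume $2r(r-1)t<1$, that is, $(r-1)\rho<1$. Let $n_i$ be the probability that $i$ random vertices are pairwise adjacent, and let $a_i=n_i/n_{i-1}$. Write $N(K)$ for the common neighbourhood of $K$. Every $i$-clique $K$ satisfies
\[\sum_{x\in K}\mu(N(K-x))\le1+(i-1)\mu(N(K)).\]
By Cauchy--Schwarz, the left side has mean at least $ia_i$ over a random $i$-clique. Hence $ia_i\le1+(i-1)a_{i+1}$. As $a_2=1-\rho$, induction gives $a_i\ge1-(i-1)\rho>0$ for $2\le i\le r$.

So for some $r$-clique $K$, the $r$ sets $N(K-x)$ have total weight at least $ra_r\ge1-2r(r-1)t$. These sets are disjoint and independent. Complete them to a partition with singletons and apply Cauchy--Schwarz.
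\end{proof}

Next we expand $w$ in terms of the number of missing colours. Let $f(j)=\log s-w(s-j)$ for $0\le j\le s$, and define $b_1,\dots,b_s$ by
\begin{equation}\label{e:newton}
f(j)=\sum_{i=1}^s b_i\binom ji\Big/\binom si .
\end{equation}
Thus $b_i=\binom si\sum_{j\le i}(-1)^{i-j}\binom ijf(j)$, and $b_1=sg$. For $j\le s-2$ we have $f(j+1)-f(j)=\int_0^1dy/(s-j-y)$. Taking further differences gives
\[b_i=\frac1i\int_0^1\prod_{l=0}^{i-1}\frac{s-l}{s-l-y}\,dy\qquad(1\le i<s).\]
The integrand is convex and increases from $1$ to $s/(s-i)$. Therefore, for indices less than $s$,
\begin{equation}\label{e:b}
\frac1i\le b_i\le\frac1i+\frac1{2(s-i)},\qquad \frac{b_{i+1}}{b_i}\le\frac{i(s-i)}{(i+1)(s-i-1)}.
\end{equation}
In particular $b_s=\log s-\sum_{i<s}b_i<0$.

Call a sequence $u_1,\dots,u_\ell$ \emph{admissible} if $3\le\ell\le s/2$, $u_i=b_i$ for $i<\ell$, $0<u_\ell\le b_\ell$, and $\sum u_i\le\log s$. By \eqref{e:b}, such a sequence is non-increasing.

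Bounds through binomial moments are familiar for codes~\cite{AB}. The point of the next lemma is that the graphs need not be $r$-partite. Its closest predecessor is the bound on the union of two triangle-free graphs in~\cite{PS}.

\begin{lemma}\label{l:main}
Suppose that $s\ge8r$, or that $r=2$ and $s\in\{8,13,14,15\}$. For every admissible sequence, every pattern $\cG$ and every colour $c$,
\[q(\cG)+2g\,t(G_c)+\Bigl(\log s-\sum_iu_i\Bigr)\sum_{x}\mu(x)^2\le\log s-\sum_iu_ir^{-i}.\]
\end{lemma}

\begin{proof}
Write $W_i=u_ir^{-i}$ and $R_i=\sum_{l=i}^{\ell}W_l$.

\begin{claim}\label{c:weights}
We have $R_i/W_i\le i-i(i-1)/s$ for $2\le i\le\ell$, and $2r(r-1)R_2\le(1-1/s)u_1$.
\end{claim}
\begin{claimproof}
For $i\ge3$, monotonicity gives $R_i/W_i\le2\le i-i(i-1)/s$. For $i=2$ it gives $R_2/W_2\le1+u_3/u_2$, and \eqref{e:b} shows that $u_3/u_2\le1-2/s$ when $s\ge9$.

Next, $(1-1/s)u_1\ge1-1/(2s-2)$. Since $u_i\le1/i+1/s$,
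\[2r(r-1)R_2\le2(r-1)\sum_{i\ge2}\frac{r^{1-i}}i+\frac2s.\]
The first term on the right is at most $1-1/(3r)$, which suffices for $s\ge8r$. For $r=2$ it equals $4\log2-2<0.78$, which suffices for $s\ge13$.

For $s=8$, the remaining inequalities follow from $b_1\approx1.068$, $b_2\approx0.577$, $b_3\approx0.423$ and $\log8-b_1-b_2-b_3\approx0.011$.
\end{claimproof}

We may assume that the colour in the statement is $s$. For each $c<s$, take a partition $\mathcal P_c$ given by Lemma~\ref{l:partition}. For $S\subseteq[s]$, let $\rho_S$ be the probability that $x,y$ are non-adjacent in every $G_c$ with $c\in S$. For $S\subseteq[s-1]$, let $p_S$ be the probability that they share a part of every $\mathcal P_c$ with $c\in S$. Let $\bar\rho_i$ be the average of $\rho_S$ over the $i$-subsets of $[s]$, and let $e_i$ be the average of $r^ip_S$ over the $i$-subsets of $[s-1]$.

\begin{claim}\label{c:flow}
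For $2\le i\le\ell$ we have $u_i\bar\rho_i\ge R_ie_{i-1}-R_{i+1}e_i$.
\end{claim}
\begin{claimproof}
Let $S\subseteq[s-1]$ and $c\notin S$. Apply the Motzkin--Straus theorem to $G_c$ inside each cell of the common refinement of the partitions indexed by $S$. It shows that, with probability at least $p_S/r$, the vertices $x,y$ lie in one cell and are non-adjacent in $G_c$. In particular $\rho_{S\cup\{s\}}\ge p_S/r$.

For $c\in S$, consider the event that $x,y$ are non-adjacent in $G_c$ and that $\mathcal P_c$ is the only partition indexed by $S$ which separates them. By the previous paragraph, its probability is at least $p_{S-c}/r-p_S$. These events are disjoint from each other and from the event defining $p_S$. All of them are counted by $\rho_S$. Hence
\[\rho_S\ge p_S+\sum_{c\in S}\max\{0,\;p_{S-c}/r-p_S\}.\]
A proportion $i/s$ of the $i$-subsets of $[s]$ contain $s$. Averaging therefore gives
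\[r^i\bar\rho_i\ge\frac is\,e_{i-1}+\Bigl(1-\frac is\Bigr)\bigl(e_i+i\max\{0,e_{i-1}-e_i\}\bigr)\ge e_i+\lambda(e_{i-1}-e_i)\]
whenever $1\le\lambda\le i-i(i-1)/s$. By Claim~\ref{c:weights} we may take $\lambda=R_i/W_i$. Now multiply by $W_i$.
\end{claimproof}

Let $\bar t$ be the average of $t(G_c)$ over $c<s$. The bounds in Claim~\ref{c:flow} telescope, so Lemma~\ref{l:partition} gives
\[\sum_{i=2}^\ell u_i\bar\rho_i\ge R_2e_1\ge R_2-4r(r-1)R_2\bar t.\]
Also $u_1\bar\rho_1=W_1+2g\,t(G_s)+2(1-1/s)u_1\bar t$. Adding these and using Claim~\ref{c:weights}, we get
\[\sum_{i=1}^\ell u_i\bar\rho_i\ge\sum_{i=1}^\ell u_ir^{-i}+2g\,t(G_s).\]

Finally, put $j=s-m(x,y)$, so that $\bar\rho_i=\E\binom ji/\binom si$. The difference $f(j)-\sum_iu_i\binom ji/\binom si$ is non-negative for $j<s$ by \eqref{e:newton}. For $j=s$, and in particular when $x=y$, it equals $\log s-\sum u_i\ge0$. Since $q(\cG)=\log s-\E f(j)$, the lemma follows.
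\end{proof}

\begin{corollary}\label{c:large}
Let $s\ge\max\{21,8r\}$, $\ell=\lfloor2s/5\rfloor$ and $\varepsilon=r^{-\ell}\bigl(\frac1{\ell+1}+\frac1{s-\ell-1}\bigr)$. For every pattern $\cG$ and colour $c$,
\[q(\cG)+2g\,t(G_c)+\Bigl(\frac1{12}-\frac3{2s}\Bigr)\sum_x\mu(x)^2\le Q^\circ+\varepsilon.\]
\end{corollary}

\begin{proof}
Let $\gamma$ be Euler's constant. By \eqref{e:b},
\[\sum_{i\le\ell}b_i\le\log\frac{2s}5+\gamma+\frac5{4s}+\frac12\log\frac{s-1/2}{3s/5-1/2}\le\log s-\frac1{12}+\frac3{2s}.\]
Thus $b_1,\dots,b_\ell$ is admissible. By \eqref{e:newton} we have $Q^\circ=\log s-\sum_{i\le s}b_ir^{-i}$. As $b_s<0$, it remains to check that $\sum_{\ell<i<s}b_ir^{-i}\le\varepsilon$. This follows by summing
\[b_{\ell+j}\,r^{-j}\le2^{-j}\Bigl(\frac1{\ell+1}+\frac j{2(s-\ell-1)}\Bigr)\qquad(1\le j<s-\ell).\qedhere\]
\end{proof}

The last two lemmas bound the number of edges lost in the exchange. Bounds with exponent $3/2$ are known~\cite{BCLLP,EGS}. We need one in terms of $M$, and one with small explicit constants.

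\begin{lemma}\label{l:general}
If $G$ is $K_{r+1}$-free and $t(G)<1/(32r^2)$, then every maximum cut satisfies $M\le2t(G)$ and $D(G)\le16rM^{3/2}$.
\end{lemma}

\begin{proof}
By \eqref{e:cut} and Theorem~\ref{thm:F}, we have $M\le2t(G)<1/(16r^2)$, and each part has weight at least $1/(2r)$. Suppose we are given subsets of distinct parts, each of weight more than $\sqrt M$. By the union bound, a random transversal of these subsets is a clique with positive probability. We use this twice.

First, if a vertex has neighbours of total weight $a$ in its own part, then it has at least that much in every part, as the cut is maximum. Since $G$ is $K_{r+1}$-free, $a\le\sqrt M$.

Second, call a vertex \emph{bad} if its non-neighbours outside its own part have weight at least $1/(8r)$. The bad vertices have total weight at most $16rM$. If an edge inside a part had no bad end, then its common neighbourhood would have weight at least $1/(4r)>\sqrt M$ in each other part, giving a $K_{r+1}$. Thus $D(G)\le16rM\cdot\sqrt M$.
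\end{proof}

\begin{lemma}\label{l:pentagon}
If $r=2$ and $G$ is triangle-free with $t=t(G)\le1/50$, then
\[D(G)\le(0.88\sqrt t+5.23t)\,t.\]
\end{lemma}

\begin{proof}
Take the weighted $C_5$ from Theorem~\ref{thm:EGS}. Write its weights in cyclic order as $z,a,b,b',a'$, where $z$ is smallest and $a\le a'$, and put $v=a-z$. Then
\[\e(C_5)=(a+b')(a'+b)+z^2-(a-z)(a'-z)\le\tfrac14(1-z)^2+z^2-v^2,\]
so $t\ge z/2-5z^2/4+v^2$. As $z\le1/5$ and $t\le1/50$, this forces $z<1/20$. Consequently $z\le\frac{16}7(t-v^2)$, and
\[D(G)\le za=z^2+zv\le\Bigl(\frac{16}7\Bigr)^2t^2+\frac{16}7\cdot\frac{2}{3\sqrt3}\,t^{3/2}.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm:many}}\label{sec:many}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
We have $Q(s,k)\ge Q^\circ$, and the number $\varepsilon$ in Corollary~\ref{c:large} is at most $5r^{-\ell}/s$. This proves the bounds on $Q(s,k)$. As $s\ge60$, the corollary also shows that every optimal pattern satisfies
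\[t(G_c)\le\tfrac52r^{-\ell}\quad\text{for all }c,\qquad\sum_x\mu(x)^2\le20\varepsilon\le2r^{-\ell}.\]
Such a pattern has at least $r^\ell/2$ vertices, and Theorem~\ref{thm:PSY} gives the assertion about parts.

Now take a reduced optimal pattern and a maximum cut of $G_c$. Replacing $G_c$ by the complete $r$-partite graph on this cut changes $q$ by at least $2gM-2D(G_c)\log2$. By optimality and Lemma~\ref{l:general},
\[M/s\le D(G_c)\log2\le(16\log2)\,rM^{3/2}.\]
If $M>0$, then $1/(123r^2s^2)\le M\le5r^{-\ell}$, so $2^{\ell-2}\le615s^2$. This is false for $s\ge60$. Hence $M=D(G_c)=0$, and every $G_c$ is complete $r$-partite.

Assign to each vertex the word in $[r]^s$ listing the parts that contain it. Then $m(x,y)$ is the Hamming distance between the words of $x$ and $y$, so a distribution on $[r]^s$ attains $Q(s,k)$. No distribution exceeds it, by Theorem~\ref{thm:PSY}.
\end{proof}

\section{Proof of Theorem~\ref{thm:triangle}}\label{sec:triangle}

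In this section $r=2$, the value of $s$ is taken from Table~\ref{tab:main}, and $Q_s=(\log\Pi_s)/N_s$. The decimals displayed below are rounded values of explicit expressions in the logarithms of integers up to $24$.

We recall some standard facts from~\cite{MWS}. For $S\subseteq[s]$ and $x\in\{0,1\}^s$, let $\chi_S(x)=(-1)^{\sum_{c\in S}x_c}$. The Krawtchouk polynomial $P_i$ of length $s$ has degree $i$ and satisfies
\begin{equation}\label{e:kraw}
P_i(d(x,y))=\sum_{|S|=i}\chi_S(x)\chi_S(y).
\end{equation}
For $m\in\{0,\dots,s\}$ we have $P_{s-i}(m)=(-1)^mP_i(m)$. With $Z=s-2m$ and $\pi_i=i!\,P_i$, we have $\pi_0=1$, $\pi_1=Z$ and
\begin{equation}\label{e:rec}
Z\pi_i=\pi_{i+1}+i(s-i+1)\pi_{i-1}.
\end{equation}
On $\{0,\dots,s-1\}$, the polynomial $P_i$ of length $s$ agrees with $P_i+P_{i-1}$ of length $s-1$.

Let $\mathcal C_8$, $\mathcal C_{16}$ and $\mathcal C_{24}$ be the extended Hamming code, the Nordstrom--Robinson code and the extended Golay code. Each is formally self-dual, so for non-empty $S$ the mean of $\chi_S$ over the code vanishes unless $|S|$ is one of its distances.

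Obtain $\mathcal C_{15}$ from $\mathcal C_{16}$, and $\mathcal C_{23}$ from $\mathcal C_{24}$, by keeping the words that end in $0$ and deleting that coordinate. Deleting one or two further coordinates gives $\mathcal C_{14},\mathcal C_{13}$ and $\mathcal C_{22},\mathcal C_{21}$. The mean of $\chi_S$ over a derived code is the sum of two such means over the original code, for $S$ and for $S$ together with the last coordinate. So for non-empty $S$ it vanishes unless
\begin{equation}\label{e:dual}
|S|\in\{5,\dots,10,15\}\ \ (13\le s\le15),\qquad|S|\in\{7,8,11,12,15,16,23\}\ \ (21\le s\le23).
\end{equation}
The code $\mathcal C_s$ has $N_s$ words and the distance distribution in Table~\ref{tab:main}. For the derived codes this holds because, in the original code, the differences of a given weight from a fixed word form a $3$-design. Hence the uniform distribution on $\mathcal C_s$ gives a pattern with $q=Q_s$.

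Put $\kappa=(\log3)/3$. Let $\tilde w(m)=\kappa m$ for $m\le3$, and $\tilde w(m)=\log m$ for $m\ge3$. On $\{0,\dots,s\}$ we have $\tilde w\ge w$, and the increments of $\tilde w$ lie between $g$ and $\kappa$.

The next lemma provides a certificate in the sense of Delsarte~\cite{D73}. Its construction by Newton interpolation follows Cohn and Kumar~\cite{CK} and Cohn and Zhao~\cite{CZ}. We also interpolate at $0$, because the size of our code is not prescribed.

\begin{lemma}\label{l:cert}
There are a set $I\subseteq[s]$ containing $1$ and numbers $h_i>0$ such that $h=Q_s-\sum_{i\in I}h_iP_i$ has the following properties.
\begin{itemize}
\item[(a)] $h\ge\tilde w$ on $\{0,\dots,s\}$.
\item[(b)] $h_1\ge g/2$.
\item[(c)] Let $T=\{m\in\{0,\dots,s\}\mid h(m)=w(m)\}$. If a probability distribution on $T$ gives $P_i$ mean zero for every $i\in I$, then it gives $0$ probability $1/N_s$.
\end{itemize}
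\end{lemma}

\begin{proof}
We begin with $s\in\{8,14,16,22,23,24\}$. For a set $X$ of positive integers, let $L_X$ be the polynomial of degree less than $|X|$ that agrees with $\log$ on $X$. Define
\[\Lambda(X)=L_X(0)=\sum_{x\in X}\log x\prod_{y\in X-x}\frac y{y-x},\qquad H(m)=L_X(m)-\Lambda(X)\prod_{x\in X}\Bigl(1-\frac mx\Bigr).\]
Then $H=w$ on $X\cup\{0\}$. For positive $m\notin X$, the polynomial $H-L_{X\cup\{m\}}$ has degree at most $|X|$ and vanishes on $X$. Evaluating it at $0$ and $m$ gives
\begin{equation}\label{e:error}
H(m)-\log m=-\Lambda(X\cup\{m\})\prod_{x\in X}\Bigl(1-\frac mx\Bigr).
\end{equation}
For $i\ge1$, the divided difference of $\log$ at $y_0,\dots,y_i$ is
\begin{equation}\label{e:dd}
(-1)^{i-1}\int_0^\infty\frac{du}{(y_0+u)\cdots(y_i+u)}.
\end{equation}
By Newton's formula, $\Lambda(X\cup\{m\})=\Lambda(X)-\int_0^\infty\frac1{m+u}\prod_{x\in X}\frac x{x+u}\,du$, which increases with $m$.

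We use the following ordered sets $X=(x_1,\dots,x_p)$. Here $m^*=\max([s]\setminus X)$.
\[
\begin{array}{r|l|c|c|c}
s&X&\Lambda(X)&\Lambda(X\cup\{m^*\})&Y\\\hline
8&4,5,8&0.1613&-0.1080&\emptyset\\
14&8,6,10,4&0.0090&-0.1201&\{5,7,9\}\\
16&8,10,6,16&0.3537&\text{not used}&\emptyset\\
22&12,10,14,8,16,6&0.0131&-0.0697&\{7,11,15\}\\
23&12,11,15,8,16,7&0.0751&-0.0089&\emptyset\\
24&12,15,9,16,8,13,24&0.0697&-0.0129&\emptyset
\end{array}
\]
Set $h=H$ at even integers and $h=H+\Delta$ at odd integers, where $\Delta=\sum\Delta_iP_i$ is chosen as follows. For $s\in\{8,23,24\}$ let $\Delta=0$. For $s=16$ let $\Delta=1.2\cdot10^{-5}(P_3+P_4)$. For $s\in\{14,22\}$ let $\Delta$ be the quadratic that agrees with $\log-H$ on $Y$. Its values and coefficients are:
\[
\begin{array}{r|c|c}
s&10^5\Delta\text{ on }Y&10^5(\Delta_0,\Delta_1,\Delta_2)\\\hline
14&229.0,\ -104.3,\ 140.1&(148.4,\ 11.1,\ 36.1)\\
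22&15.51,\ 2.45,\ 7.61&(5.58,\ 0.494,\ 0.285)
\end{array}
\]

\begin{claim}\label{c:pd}
We have $h=h_0-\sum_{i\in I}h_iP_i$, where $I=[p]\cup\{s-i\mid\Delta_i>0\}$, all $h_i$ with $i\in I$ are positive, and $h_1\ge1/(2\max\{x_1,x_2\})-10^{-4}$.
\end{claim}
\begin{claimproof}
Newton's formula gives
\begin{equation}\label{e:H}
H(m)=\log x_1-\sum_{i=1}^pc_i\prod_{l\le i}(x_l-m).
\end{equation}
Here $c_p=\Lambda(X)/\prod x_l>0$. For $i<p$, \eqref{e:dd} gives $c_i\ge1/(i\xi_i^i)$, where $\xi_i=\max\{x_1,\dots,x_{i+1}\}$.

We have $2(x-m)=Z+2x-s$. So each product in \eqref{e:H} is a positive multiple of a product of factors $Z+a$ with $a\ge0$ and at most one of the following polynomials, which we expand using \eqref{e:rec}.
\[
\begin{array}{rl}
s=14:&Z^2-4=\pi_2+10,\qquad(Z^2-4)(Z^2-36)=\pi_4+36\pi_2+144;\\[2pt]
s=16:&Z(Z^2-16)=\pi_3+30\pi_1;\\[2pt]
s=22:&Z^2-4=\pi_2+18,\qquad(Z^2-4)(Z^2-36)=\pi_4+84\pi_2+672,\\
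&(Z^2-4)(Z^2-36)(Z^2-100)=\pi_6+150\pi_4+5400\pi_2+25200;\\[2pt]
s=23:&Z^2-1=\pi_2+22,\qquad(Z^2-1)(Z^2-49)=\pi_4+80\pi_2+440,\\
&(Z^2-1)(Z^2-49)(Z^2-81)=\pi_6+174\pi_4+7560\pi_2+55440;\\[2pt]
s=24:&Z(Z^2-36)=\pi_3+34\pi_1,\\
&Z(Z^2-36)(Z^2-64)=\pi_5+120\pi_3+3240\pi_1.
\end{array}
\]
By \eqref{e:rec}, multiplication by $Z+a$ preserves non-negativity of the coefficients. Hence the coefficient $H_i$ of $-P_i$ in $H$ is at least $c_i\,i!/2^i>0$ for $1\le i\le p$.

Finally, $h=H+\frac12\sum\Delta_i(P_i-P_{s-i})$. We have $H_1\ge1/(2\xi_1)$ in all cases, $H_2\ge1/784$ for $s\in\{14,22\}$, and $H_3,H_4>6\cdot10^{-5}$ for $s=16$. Comparing these with the $\Delta_i$ proves the claim.
\end{claimproof}

\begin{claim}\label{c:dom}
We have $h\ge\tilde w$ and $T=\{0\}\cup X\cup Y$.
\end{claim}
\begin{claimproof}
By construction $h=w$ on $\{0\}\cup X\cup Y$. Let $3\le m\le s$ with $m\notin X\cup Y$. We show that $h(m)>\log m$.

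If $s\ne16$, then the product in \eqref{e:error} is positive and $\Lambda(X\cup\{m\})\le\Lambda(X\cup\{m^*\})<0$. So $H(m)>\log m$. Moreover $\Delta(m)\ge0$ if $m$ is odd. Indeed, for $s=14$ both roots of $\Delta$ lie between $5$ and $9$, and for $s=22$ it has no real root.

For $s=16$ we evaluate directly:
\[
\begin{array}{c|cccccccccc}
m&3&4&5&7&9&11&12&13&14&15\\\hline
10^5(H-\log)&3667&794&81&17&-28&138&391&693&900&779\\
10^5(h-H)&201.6&0&-72&0&33.6&-48&0&-14.4&0&672
\end{array}
\]

In every case $H$ is concave on $[0,3]$ by \eqref{e:H}, with $H(0)=0$ and $H(3)>\log3$. Also $\Delta(1)\ge0$. Hence $h(m)\ge\kappa m>w(m)$ for $m\in\{1,2\}$.
\end{claimproof}

For $s\in\{13,15,21\}$, restrict the function constructed for $s+1$. This replaces $h_i$ by $h_i+h_{i+1}$ for $i\ge1$, with absent coefficients read as zero. Thus $I=[4]\cup\{11,12,13\}$ for $s\in\{13,15\}$, and $I=[6]\cup\{19,20,21\}$ for $s=21$. The two claims now give (a) and (b) in all nine cases.

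In each case the distances of $\mathcal C_s$ lie in $T$. By self-duality and \eqref{e:dual}, $\chi_S$ has mean zero on $\mathcal C_s$ whenever $|S|\in I$. So by \eqref{e:kraw}, the distance between two random codewords has a distribution as in (c). Averaging $h$ over it gives $h_0=Q_s$.

This distribution gives $0$ probability $1/N_s$, so it remains to show that there is no other. The conditions for $i\in[p]$ determine the moments of order at most $p$. If $Y=\emptyset$, then $|T|\le p+1$ and we are done. Otherwise $I$ contains $s,s-1,s-2$. Since $P_{s-i}(m)=(-1)^mP_i(m)$, the moments of order $0,1,2$ of the restriction to odd $m$ are determined as well. The odd elements of $T$ are the three elements of $Y$, so their probabilities are determined. The moments then determine the remaining $p+1$ probabilities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Let $\cG$ be a reduced optimal pattern, so that $q(\cG)\ge\max\{Q_s,Q^\circ\}$. Write $t_c=t(G_c)$ and $D_c=D(G_c)$.

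We first show that every colour is dense. For $s\le16$, take the admissible sequence with $\sum u_i=\log s$, and let $B=\log s-\sum u_i2^{-i}$. The values are as follows; note that $u_\ell<1/\ell\le b_\ell$.
\[
\begin{array}{c|ccccc}
s&8&13&14&15&16\\\hline
\ell&4&6&6&7&7\\
u_\ell&0.0110&0.0427&0.1380&0.0080&0.0921\\
B&1.34743&1.83372&1.90972&1.98030&2.04673\\
Q_s&1.34297&1.83096&1.90781&1.97909&2.04579\\
(B-Q_s)/(2g)&0.0167&0.0173&0.0129&0.0088&0.0073
\end{array}
\]
Lemma~\ref{l:main} gives $t_c\le0.0175$. So $D_c\le0.21t_c$ by Lemma~\ref{l:pentagon}, while $g/(\kappa-g)>0.213$.

For $21\le s\le24$, Corollary~\ref{c:large} gives $t_c\le\varepsilon/(2g)<0.008$. So $D_c\le0.125t_c$, while $g/(\kappa-g)>0.131$. In all cases,
\begin{equation}\label{e:pay}
(\kappa-g)D_c\le g\,t_c,\quad\text{with equality only if }t_c=0.
\end{equation}

We now carry out the exchange in all colours at once. Take a maximum cut of each $G_c$. Let its sides have weights $\frac12\pm\eta_c$, and let $M_c$ be the weight of the non-edges between them. By \eqref{e:cut}, $M_c=t_c+D_c-\eta_c^2$. The cuts assign a word $\sigma(x)\in\{0,1\}^s$ to each vertex. Put $d=d(\sigma(x),\sigma(y))$ and $\hat\mu(S)=\E\,\chi_S(\sigma(x))$.

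To pass from $d$ to $m(x,y)$, subtract one for each colour in which $xy$ is a non-edge across the cut. Then add one for each colour in which it is an edge inside a side. By the bounds on the increments of $\tilde w$, Lemma~\ref{l:cert}(a) and \eqref{e:kraw},
\begin{align*}
q(\cG)&\le\E\,h(d)+2\sum_c(\kappa D_c-gM_c)\\
&=Q_s-\sum_{|S|\in I\setminus\{1\}}h_{|S|}\hat\mu(S)^2-(4h_1-2g)\sum_c\eta_c^2-2\sum_c\bigl(g\,t_c-(\kappa-g)D_c\bigr).
\end{align*}
Every subtracted term is non-negative, by Lemma~\ref{l:cert}(b) and \eqref{e:pay}. Thus $Q(s,3)=Q_s$ and equality holds throughout. It follows that $t_c=D_c=M_c=\eta_c=0$, so each $G_c$ is complete bipartite and $m(x,y)=d$. Moreover, $\hat\mu(S)=0$ whenever $|S|\in I$, and $d$ always lies in $T$. As $\cG$ is reduced, $\sigma$ is injective.

By \eqref{e:kraw}, every word $z\in\{0,1\}^s$ now satisfies
\begin{equation}\label{e:z}
\E\,P_i(d(z,\sigma(x)))=0\quad(i\in I),\qquad\E\,h(d(z,\sigma(x)))=Q_s.
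\end{equation}
Taking $z=\sigma(y)$ and applying Lemma~\ref{l:cert}(c), we get $\mu(y)=1/N_s$. Hence every reduced optimal pattern is uniform on $N_s$ vertices.

Next we verify the strong extension property. Add a vertex $v$, keeping each $G_c$ triangle-free, with $\E\,w(m(v,x))=Q_s$. Its neighbours in $G_c$ lie on one side of the cut. So there is a word $z$ such that $vx\in G_c$ implies $z_c\ne\sigma(x)_c$. Then
\[w(m(v,x))\le w(d(z,\sigma(x)))\le h(d(z,\sigma(x))),\]
and \eqref{e:z} forces equality for every $x$. By Lemma~\ref{l:cert}(c), $z=\sigma(y)$ for some $y$. Thus every neighbour of $v$ in $G_c$ is a neighbour of $y$. For $x\ne y$ we have $w(m(v,x))=w(m(y,x))$ and $m(y,x)\ge2$, so $m(v,x)=m(y,x)$. Therefore $v$ and $y$ have the same neighbours in every $G_c$, and Theorem~\ref{thm:PS} applies.

It remains to find the part sizes. Write $N=N_s$, and let $\Phi$ be the finite set of reduced optimal patterns on $[N]$. For $\cG\in\Phi$, let $A_{\cG}$ be the matrix with entries $w(m(x,y))$. By \eqref{e:z}, its rows sum to $NQ_s$.

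If $\alpha\ne0$ and $\sum\alpha_x=0$, then $\alpha^{\mathsf T}A_{\cG}\alpha<0$. Otherwise, moving $\mu$ slightly in the direction $\alpha$ would give a reduced optimal pattern which is not uniform. So there is $\lambda>0$ with $\alpha^{\mathsf T}A_{\cG}\alpha\le-2\lambda\|\alpha\|^2$ for all such $\alpha$ and all $\cG\in\Phi$.

The complete multipartite graph with parts of size $n/N+\alpha_x$ has exactly
\[\exp\bigl(Q_sn^2/2+\alpha^{\mathsf T}A_{\cG}\alpha/2\bigr)\]
colourings that follow $\cG$. By Theorem~\ref{thm:PS}, an extremal graph has this form, and its vector $\alpha$ satisfies
\[F(n,s,3)\le(1+o(1))\,|\Phi|\exp\bigl(Q_sn^2/2-\lambda\|\alpha\|^2\bigr).\]
On the other hand, $T_N(n)$ gives $F(n,s,3)=\Omega(\exp(Q_sn^2/2))$. This proves the formula for $F(n,s,3)$ and shows that $\|\alpha\|=O(1)$.

Finally, suppose that $N$ divides $n$. Almost every colouring of $T_N(n)$ that follows $\cG$ uses all permitted colours between each two parts, and so determines $\cG$. Hence $F(n,s,3)\ge(1-o(1))|\Phi|\exp(Q_sn^2/2)$, and $\|\alpha\|=o(1)$. As $\alpha$ is an integer vector, it is zero for large $n$.
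\end{proof}

\section{Further Questions}

When $N_s$ does not divide $n$, Theorem~\ref{thm:triangle} determines the part sizes only up to an additive constant. Removing this error means comparing the sums $\sum_{\cG\in\Phi}\exp(\alpha^{\mathsf T}A_{\cG}\alpha/2)$ for finitely many vectors $\alpha$, which we have not done.

\begin{question}
For $s$ in Table~\ref{tab:main}, is $T_{N_s}(n)$ the unique extremal graph for all large $n$?
\end{question}

For triangles, the smallest open case is now $s=9$. Our exchange covers the nine values above and all $s\ge60$, and it is natural to ask whether any restriction is needed.

\begin{question}
Is $Q(s,k)$ attained by a probability distribution on $[k-1]^s$ for all $s\ge2$ and $k\ge3$?
\end{question}

\end{document}
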